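# Rigorous Bounds on the Growth of Spanning Forests and Connected Spanning Subgraphs on Two-Dimensional Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds on the exponential growth constants $\phi$ and $\sigma$ of spanning forests and connected spanning subgraphs on planar lattices. On every such lattice, forests that are periodic in one direction give a lower bound on $\phi$ that improves on the usual cylinder value. Ratios of free-strip eigenvalues give decreasing upper bounds. These results prove the bounds that Chang and Shrock inferred numerically for seven Archimedean lattices, and they narrow all fourteen of those intervals, by factors of up to 9.7. For the square lattice we obtain $3.6948\le\phi\le3.699651$; the best rigorous interval known to us was $[3.65166,\,3.705603]$.

## I. Introduction

Consider a finite graph $G$ with $n(G)$ vertices and $e(G)$ edges. We identify a spanning subgraph with its edge set $A$, and write $k(A)$ for its number of components and $c(A)=|A|+k(A)-n(G)$ for its cycle rank. The number of acyclic spanning subgraphs is $N_{SF}(G)$, and the number of connected ones is $N_{CSSG}(G)$. For connected $G$ these are the values $T(G,2,1)$ and $T(G,1,2)$ of the Tutte polynomial.

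A lattice $\Lambda$ will mean a connected, locally finite, doubly periodic plane graph with straight edges. Along large sections of $\Lambda$ one defines

$$\phi(\Lambda)=\lim N_{SF}(G)^{1/n(G)},\qquad \sigma(\Lambda)=\lim N_{CSSG}(G)^{1/n(G)}. \tag{1.1}$$

Deleting an edge changes $N_{SF}$ by a factor of at most 2, so the first limit exists and does not depend on boundary conditions. If all vertices of $\Lambda$ have degree $\Delta$, planar duality gives

$$\sigma(\Lambda)=\phi(\Lambda^*)^{\Delta/2-1}. \tag{1.2}$$

Thus $\sigma(\Lambda)$ is the growth constant *per face* for forests on the dual lattice.

In this paper we prove general lower and upper bounds for these constants and evaluate them on seven Archimedean lattices. The resulting intervals are in Table I.

Earlier rigorous work concentrated on the square lattice. After Merino and Welsh [2] and Calkin, Merino, Noble and Noy [3], the lower bound of Garijo et al. [4] and the upper bound of Mani [5] gave

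$$3.65166\le\phi(sq)\le3.705603. \tag{1.3}$$

The cylinder calculations of Jacobsen, Salas and Sokal [6], as reported in [1], led to

$$\phi(sq)\ge3.698573,\qquad \phi(tri)\ge5.479547, \tag{1.4}$$

on the assumption that cylinder values keep increasing with the width. Chang and Shrock [1] obtained intervals for $\phi$ and $\sigma$ on seven lattices from that assumption and a second one, that ratios of consecutive free-strip eigenvalues keep decreasing. We remove the need for the first assumption and prove the second.

Our main outside input is the negative correlation of adjacent edges, recently proved by Bencs, Borbényi and Csikvári [7] and, for forests, by Purbhoo [8]. The comparison of a graph with its covers is in the spirit of Ruozzi's inequality for log-supermodular models [9], which runs in the opposite direction.

Section II proves the general inequalities. Sections III and IV give numerical bounds and approximate values, and Section V concludes. The transfer matrices are in the Appendix.

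## II. Methods for Lower and Upper Bounds

### A. A correlation inequality

For $0<q<1$ and $v>0$, the random-cluster measure gives the set $A$ of open edges a probability proportional to $q^{k(A)}v^{|A|}$. Theorem 1.3 of [7] states that distinct edges $e,f$ with a common endpoint satisfy

$$\Pr(e,f\in A)\le\Pr(e\in A)\Pr(f\in A). \tag{2.1}$$

Loops and parallel edges may be allowed. To see this, replace each edge by a path of three edges of weight $v'$, where $(1+q/v')^3=1+q/v$. The fully open paths follow the original measure, and given these, different paths are independent. The covariance of two adjacent end edges is therefore a positive multiple of the original covariance.

**Lemma 1.** *In a finite plane graph, declare some edges open and some closed, and let $\Gamma$ consist of the open and the undecided edges. Two undecided edges $e,f$ satisfy (2.1) in the conditional measure, and after any further conditioning on other edges, in each of these cases:*

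*(a) they lie in different components of $\Gamma$;*

*(b) they border a common face of one component of $\Gamma$;*

*(c) they are joined by a possibly empty path of open edges.*

*Proof.* Conditioning an edge to be closed or open amounts to deleting or contracting it, and neither operation destroys a common endpoint. This gives (c). In case (a) the measure factorizes. In case (b), pass to the planar dual of the component, as in [7]. The closed edges form a random-cluster configuration there with parameters $(q,q/v)$, and the duals of $e$ and $f$ share an endpoint. ∎

### B. Lower bounds from periodic forests

Fix a translation $\mathbf a$ of $\Lambda$ and take it to be horizontal. Let $S[s,t]$ be the infinite strip induced by the vertices with heights in $[s,t]$. Let $\lambda[s,t]$ be the growth factor of its number of forests per period $\mathbf a$.

Let $N_{per}[s,t]$ be the number of spanning forests of $S[s,t]$ that are invariant under $\mathbf a$. Infinite trees are allowed. If the strip has $n$ vertices per period, put

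$$\psi(\Lambda,\mathbf a)=\limsup_{t-s\to\infty}N_{per}[s,t]^{1/n}.$$

Forests on the cylinder $\Lambda/\mathbf a$ correspond to the periodic forests whose trees are all finite. We denote their growth constant by $\phi_{cyl}(\Lambda,\mathbf a)$.

**Theorem 1.** *For every lattice, translation and strip, $N_{per}[s,t]\le\lambda[s,t]$. Hence*

$$\phi_{cyl}(\Lambda,\mathbf a)\le\psi(\Lambda,\mathbf a)\le\phi(\Lambda). \tag{2.2}$$

*Proof. Step 1.* Let $g$ be a positive function on the subsets of $[r]=\{1,\dots,r\}$ such that

$$g(X\cup\{i,j\})\,g(X)\le g(X\cup\{i\})\,g(X\cup\{j\}) \tag{2.3}$$

for distinct $i,j\notin X$. We claim that

$$\Big(\sum_Xg(X)\Big)^{1/r}\ge g(\emptyset)^{1/r}+g([r])^{1/r}. \tag{2.4}$$

As in Edmonds's greedy algorithm, set $x_j=g([j])/g([j-1])$. Build $X$ by inserting its elements in increasing order. By (2.3), inserting $j$ multiplies $g$ by at least $x_j$. Therefore

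$$\sum_Xg(X)\ge g(\emptyset)\prod_j(1+x_j)\ge g(\emptyset)\big[1+(x_1\cdots x_r)^{1/r}\big]^r,$$

where the last step uses the convexity of $\ln(1+e^y)$. This is (2.4).

*Step 2.* Let $r$ be prime. Draw $K=S[s,t]/r\mathbf a$ in an annulus about the origin, so that $\mathbf a$ acts as a rotation of order $r$. Take $v=q$, so that the weight of $A$ can be normalized to $q^{c(A)}$.

For a rotation-invariant partial assignment $\eta$ of open and closed edges, let $Z(\eta)$ be the total weight of its completions. We show that

$$Z(\eta)^{1/r}\ge\sum_{A}q^{c(A)/r}, \tag{2.5}$$

where the sum runs over the *invariant* completions. The proof is by induction on the number of undecided edges, with equality when there are none.

We first find an orbit $e_1,\dots,e_r$ of undecided edges such that Lemma 1 applies to every pair. Take a component $\Gamma_0$ of $\Gamma$ that contains an undecided edge. If $\Gamma_0$ is not invariant, its $r$ images are distinct because $r$ is prime, and case (a) applies.

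If $\Gamma_0$ is invariant, consider its face containing the origin. The boundary of this face is connected and invariant. If it contains an undecided edge, case (b) applies to the orbit of that edge. Otherwise the boundary lies in one open cluster, which is then invariant. Since $\Gamma_0$ is connected, some undecided edge touches this cluster, and case (c) applies to its orbit.

Let $g(X)$ be the weight of the completions in which $e_j$ is open exactly for $j\in X$. Lemma 1 gives (2.3). The two terms on the right of (2.4) belong to invariant assignments with fewer undecided edges, so (2.5) follows by induction.

*Step 3.* Cut $K$ along a seam by deleting $b$ edges, where $b$ does not depend on $r$. This leaves a section $K'$ of the strip, $r$ periods long. Each periodic forest projects to an invariant $A$ with $c(A)\le b$. So (2.5), with nothing assigned, gives $Z\ge q^bN_{per}^r$.

Every edge set of $K'$ is a forest together with $c(A)$ extra edges. Consequently

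$$q^bN_{per}^r\le Z\le2^b(1+q)^{e(K')}N_{SF}(K').$$

Take $r$th roots, let $r\to\infty$, and then let $q\to0$. This gives $N_{per}\le\lambda$, and letting the width grow gives (2.2). ∎

By (1.2), cylinder values of $\sigma$ are lower bounds as well. The bounds are asymptotically exact, since $\phi_{cyl}(\Lambda,L\mathbf a)\to\phi(\Lambda)$ as $L\to\infty$.

### C. Upper bounds from free strips

**Theorem 2.** *Let $s'\le s\le t\le t'$, and suppose that no edge joins a vertex below $s$ to one above $t$. Then*

$$\lambda[s',t']\,\lambda[s,t]\le\lambda[s',t]\,\lambda[s,t']. \tag{2.6}$$

*Proof.* Take a long finite section of $S[s',t']$. Call an edge upper if it has an endpoint above $t$, and lower if it has an endpoint below $s$.

A highest non-isolated vertex always has an edge on the unbounded face. We can therefore delete the upper edges in an order such that each borders the unbounded face when it is deleted. Order the lower edges in the same way. Deleting edges of one kind does not spoil the order chosen for the other.

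Let $Z_{ij}$ be the random-cluster partition function after $i$ upper and $j$ lower deletions. Cases (a) and (b) of Lemma 1, applied to the next edge of each kind, give

$$Z_{ij}Z_{i+1,j+1}\le Z_{i+1,j}Z_{i,j+1}.$$

The product over $i$ and $j$ telescopes, and the factors from isolated vertices cancel. Set $v=q$, let $q\to0$, and then let the length grow. ∎

Taking $v=1$ instead, with all four sections connected, proves the same inequality for connected spanning subgraphs.

Suppose now that a symmetry of the drawing carries each row to the next, as it does for the strips of [1] used below. Let $\lambda_L$ refer to a strip of $L$ rows, and let each new row add $c$ vertices per period. Then (2.6) reads $\lambda_{L+2}\lambda_L\le\lambda_{L+1}^2$. Since $\lambda_L^{1/L}\to\phi^c$,

$$(\lambda_{L+1}/\lambda_L)^{1/c}\ \downarrow\ \phi(\Lambda). \tag{2.7}$$

This proves, for all widths, the upper bounds inferred in [1].

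### D. Upper bounds from a positive expansion

Consider bond percolation with probability $1/2$ on a lattice $H$. For a finite vertex set $U$, let $\zeta(U)$ be the probability that every vertex of $U$ is joined to a vertex outside $U$.

The next lemma combines the minimal clusters of Gorodezky and Pak [10] and Guo and Jerrum [11] with the sign property of the Mayer series [12]. A related expansion with negative activities appears in [7].

**Lemma 2.** *There are numbers $m(X)\ge0$, independent of $U$ and zero unless $X$ is nonempty and connected, such that*

$$-\ln\zeta(U)=\sum_{X\subseteq U}m(X). \tag{2.8}$$

*Proof.* Replace each edge by two opposite arcs, independently open with probability $1/2$. Then $\zeta(U)$ is the probability that every vertex has a directed path out of $U$. Indeed, an exploration from the complement of $U$ examines each edge in only one direction.

Call $C\subseteq U$ a trap if it is a minimal nonempty set with no outgoing open arc, and let $p_C$ be the probability of this event. Traps are connected, and distinct traps are disjoint. The events for disjoint sets are independent, since each involves only arcs starting in its own set. If $N$ is the number of traps, then

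$$P(z)=\mathbb E(1-z)^N=\sum_{\{C_i\}\ \text{disjoint}}\ \prod_i(-zp_{C_i}),\qquad P(1)=\zeta(U).$$

This is a hard-core gas with nonpositive activities. Every term of the Mayer series for $-\ln P$ is therefore nonnegative [12].

On $[0,1]$ we have $P(z)\ge\zeta(U)>0$, so the series converges at $z=1$ by Pringsheim's theorem. Collecting its terms according to the union of their sets $C_i$ gives (2.8). ∎

If $U$ is the set of bounded faces of a simply connected section $G$ of $H^*$, duality gives

$$\zeta(U)=2^{-e(G)}N_{SF}(G). \tag{2.9}$$

Keeping any translation-invariant family of terms in (2.8) thus yields upper bounds on $\sigma(H)$ and $\phi(H^*)$.

## III. Numerical Bounds on $\phi(\Lambda)$ and $\sigma(\Lambda)$

**Theorem 3.** *The growth constants lie in the intervals in the third column of Table I.*

**Table I.** Our endpoints are rounded outward. Upper endpoints marked † use strip eigenvalues tabulated in [1], which we have not recomputed. All other endpoints are derived here.

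| Constant | Inferred in [1] | Proved here | Ratio of widths |
|---|---|---|---|
| $\phi(4\cdot8^2)$ | 2.779135 – 2.779486 | 2.77920 – 2.779487† | 1.2 |
| $\phi(hc)$ | 2.803787 – 2.804781 | 2.80454 – 2.804782† | 4.1 |
| $\phi(kag)$ | 3.590485 – 3.614045 | 3.6069 – 3.614045† | 3.3 |
| $\phi(sq)=\sigma(sq)$ | 3.675183 – 3.699659 | 3.6948 – 3.699651† | 5.0 |
| $\phi(3^3\cdot4^2)$ | 4.506228 – 4.553665 | 4.5194 – 4.553665† | 1.4 |
| $\phi(3^2\cdot4\cdot3\cdot4)$ | 4.437638 – 4.568231 | 4.5291 – 4.568232† | 3.3 |
| $\phi(tri)$ | 5.393333 – 5.494840 | 5.4401 – 5.494807† | 1.9 |
| $\sigma(4\cdot8^2)$ | 2.302611 – 2.336417 | 2.3059 – 2.3270 | 1.6 |
| $\sigma(hc)$ | 2.322355 – 2.344107 | 2.3324 – 2.344101† | 1.9 |
| $\sigma(kag)$ | 3.644702 – 3.842746 | 3.6706 – 3.6933 | 8.7 |
| $\sigma(3^3\cdot4^2)$ | 5.444636 – 5.527223 | 5.4471 – 5.4612 | 5.9 |
| $\sigma(3^2\cdot4\cdot3\cdot4)$ | 5.407269 – 5.522907 | 5.4493 – 5.4612 | 9.7 |
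| $\sigma(tri)$ | 7.861223 – 7.866799 | 7.86545 – 7.866799† | 4.1 |

The entries for $\sigma(sq)$, $\sigma(hc)$ and $\sigma(tri)$ follow from the others by (1.2). The rest of this section proves the remaining entries.

### A. Lower bounds

Build a periodic forest row by row, with $w$ boundary vertices per period. Its state is the partition of the boundary into connected blocks. This partition is periodic and noncrossing, so at most one block is infinite.

Let $M_{\pi\pi'}$ count the periodic edge sets of the next row that create no cycle and turn state $\pi$ into $\pi'$. If a positive vector $u$ satisfies $Mu\ge\mu u$ componentwise, then $M^ju\ge\mu^ju$, and Theorem 1 gives

$$\phi\ge\mu^{1/c}. \tag{3.1}$$

Here $c$ is the number of vertices added per period. On a dual lattice we let $c$ count faces instead, and obtain $\sigma\ge\mu^{1/c}$.

Table II lists such vectors for the matrices of the Appendix. Each line can be checked by integer multiplication.

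**Table II.** Solutions of $Mu\ge\mu u$.

| Constant | $M$ | $c$ | $\mu$ | $u$ |
|---|---|---|---|---|
| $\phi(sq)$ | $\mathsf Z$ | 3 | 50.44 | 10000, 6993, 4741, 8398, 8466, 5664, 5363, 2948 |
| $\phi(tri)$ | $\mathsf{ZH}$ | 3 | 161 | 10000, 6381, 3773, 7211, 6520, 4054, 3503, 1708 |
| $\phi(hc)$ | $\mathsf{ZV}$ | 6 | 486.6 | 10000, 7390, 5428, 9166, 9571, 6736, 6660, 3922 |
| $\phi(3^3\cdot4^2)$ | $\mathsf{ZHVH}$ | 6 | 8522 | 10000, 6536, 4024, 7557, 7215, 4560, 4090, 2066 |
| $\sigma(3^3\cdot4^2)$ | $\mathsf{ZVHV}$ | 6 | 26122 | 10000, 7244, 5136, 8804, 8896, 6161, 5945, 3412 |
| $\phi(kag)$ | $M_1$ | 6 | 2202 | 10000, 7961, 8510, 5787 |
| $\sigma(kag)$ | $M_2$ | 6 | 2446 | 10000, 6547, 7523, 3843 |
| $\phi(4\cdot8^2)$ | $M_3$ | 8 | 3559.3 | 10000, 8533, 9522, 7153 |
| $\sigma(4\cdot8^2)$ | $M_4$ | 8 | 799.5 | 10000, 5579, 5510, 2336 |
| $\phi(3^2\cdot4\cdot3\cdot4)$ | $M_5$ | 4 | 420.8 | 10000, 6258, 6216, 6918, 3204 |
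| $\sigma(3^2\cdot4\cdot3\cdot4)$ | $M_6$ | 4 | 881.8 | 10000, 8427, 7211, 8897, 5749 |

For these row constructions, the first inequality in (2.2) is strict at every period. On the states reachable from the all-singleton state, $M$ is irreducible, because the empty row leads back to that state. Cylinder forests are counted by removing the transitions that create an infinite tree, and this strictly lowers the Perron eigenvalue.

### B. Upper bounds on $\phi$

For the five lattices other than $sq$ and $tri$, we apply (2.7) to the widest strips of [1]. These five numbers are due to Chang and Shrock, and Theorem 2 supplies their proof.

For $sq$ and $tri$ we can go further. Apply Lemma 2 to the dual lattice, so that $X$ is a connected set of faces. Let $h_i(X)$ be the number of rows parallel to the $i$th edge direction that $X$ meets. If $F_{L,N}$ counts forests on a parallelogram with $L\times N$ vertices and $e_{L,N}$ edges, then (2.8) and (2.9) give

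$$\ln F_{L,N}=e_{L,N}\ln2-\sum_Xm(X)(L-h_1)_+(N-h_2)_+,$$

with $X$ running over translation classes. Taking a mixed difference,

$$\ln\rho_{L,N}:=\ln\frac{F_{L+1,N+1}F_{L,N}}{F_{L+1,N}F_{L,N+1}}=\frac\Delta2\ln2-\sum_{h_1\le L,\ h_2\le N}m(X).$$

Letting one index grow gives $\rho_{L,\infty}=\lambda_{L+1}/\lambda_L$, and letting both grow gives $\phi$.

The families $\{h_2\le5\}$ and $\{h_1\le2,\ h_2\ge6\}$ are disjoint. On the triangular lattice we may also use $\{h_3\le2,\ h_2\ge6\}$. It is disjoint from both because $h_2\le h_1+h_3$, and by symmetry it has the same weight as the second. Hence

$$\phi\le\frac{\lambda_6}{\lambda_5}\left(\frac{\lambda_3/\lambda_2}{\rho_{2,5}}\right)^{j}, \tag{3.2}$$

with $j=1$ for $sq$ and $j=2$ for $tri$.

The counts below come from the usual transfer matrices on partitions of two and three points. The eigenvalue ratios are from [1].

| | $F_{2,5}$ | $F_{2,6}$ | $F_{3,5}$ | $F_{3,6}$ | $\lambda_3/\lambda_2$ | $\lambda_6/\lambda_5$ |
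|---|---|---|---|---|---|---|
| $sq$ | 6240 | 46576 | 2373870 | 65664106 | 3.70588916 | 3.69965942 |
| $tri$ | 38048 | 443520 | 76603552 | 4963102752 | 5.55803958 | 5.49484009 |

Substitution gives $\phi(sq)\le3.699651$ and $\phi(tri)\le5.494807$.

### C. Upper bounds on $\sigma$

**The two lattices of degree five.** Per vertex, each has $5/2$ edges, seven induced three-vertex paths and one triangle. For a vertex, an edge, such a path and a triangle, $\zeta$ equals respectively

$$\frac{31}{32},\qquad\frac{15}{16},\qquad\frac{929}{1024},\qquad\frac{1855}{2048}.$$

Inverting (2.8), these sets contribute per vertex

$$\ln\frac{32}{31}+\frac52\ln\frac{961}{960}+7\ln\frac{28800}{28799}+\ln\frac{11059200}{11052461}>0.0352.$$

Therefore $\sigma\le2^{5/2}e^{-0.0352}<5.4612$ on both lattices.

**The kagomé lattice.** Draw its dual with the rows of degree-six vertices at integer heights. The strip $S[-\frac13,\frac13]$ is a chain of quadrilaterals joined at vertices, so it has $\lambda=15$.

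In $S[-\frac13,\frac43]$, label the degree-six vertices $v_j$ in zigzag order. Each half-period adds a three-edge star on $v_j,v_{j+1},v_{j+2}$ and a two-edge path from $v_j$ to $v_{j+2}$. On the states "separate" and "joined", its transfer matrix is $\begin{pmatrix}22&8\\12&10\end{pmatrix}$. By (2.7),

$$\sigma(kag)^3\le\frac{(16+\sqrt{132})^2}{15}<3.6933^3.$$

**The $(4\cdot8^2)$ lattice.** Its dual is $\mathbb Z^2$ with a four-edge star in each face. The strips $S[-\frac12,\frac32]$ and $S[-\frac12,\frac52]$ have column transfer matrices

$$\begin{pmatrix}380&576\\201&380\end{pmatrix},\qquad
W=\begin{pmatrix}5984&17848&196&14020\\3088&10080&364&9484\\3414&10338&1823&13687\\1410&4824&676&6660\end{pmatrix}.$$

Each step includes the vertical edges of the new column. The states of $W$ are $1|2|3$, then $12|3$ together with its mirror image, then $13|2$ and $123$.

The vector $u=(10000,5838,7211,3261)^T$ satisfies $Wu\le21117u$. Hence

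$$\sigma(4\cdot8^2)^4\le\frac{21117}{380+24\sqrt{201}}<2.3270^4.$$

This completes the proof of Theorem 3. ∎

## IV. Approximate Values and Dependence on Vertex Degree

Midpoints of the intervals in Table I now carry rigorous error bars. For example,

$$\phi(hc)=2.80466\pm0.00013,\qquad \sigma(kag)=3.682\pm0.012,\qquad \sigma(tri)=7.8661\pm0.0007.$$

Our small matrices improve every lower bound computed in [1], but they do not reach the two wide-cylinder values (1.4). Theorem 1 applies to every cylinder, however, so those values no longer depend on a monotonicity assumption. Taking them as reported in [1] and combining them with (3.2), we obtain

$$3.698573\le\phi(sq)\le3.699651,\qquad5.479547\le\phi(tri)\le5.494807. \tag{4.1}$$

Periodic forests of the same circumference give strictly larger lower bounds, which we have not evaluated.

For each of $\phi$ and $\sigma$, the intervals in Table I belonging to different vertex degrees are disjoint and increase with the degree. This proves, for the seven lattices, the monotonicity in $\Delta$ observed in [1].

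## V. Conclusions

On every doubly periodic planar lattice, periodic forests and free-strip ratios enclose $\phi$ between two sequences that both converge to it, and duality does the same for $\sigma$. Allowing infinite trees gives a substantial gain: periods two and three already surpass the cylinders of width up to six used in [1]. All fourteen intervals inferred there are now proved and narrowed.

## Appendix: Transfer Matrices for Periodic Forests

Old and new boundary vertices are denoted $i$ and $i'$, with $i\in\mathbb Z$. A state is specified on one period, and a subscript $\infty$ marks the infinite block.

We group states that are related by a symmetry of the row. A matrix entry counts the transitions from one representative of its row class to all members of its column class. Each entry is a count of edge subsets of a graph with at most twelve edges.

**Period three.** The classes, in order, are

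$$0|1|2,\quad01|2,\quad012,\quad02|1,\quad0_\infty|1|2,\quad0_\infty|12,\quad(01)_\infty|2,\quad(012)_\infty.$$

The layer $\mathsf Z$ joins $i'$ to $i$ and $i+1$. The layer $\mathsf V$ joins $i'$ to $i$. The layer $\mathsf H$ adds the edges $(i,i+1)$ and no new vertices. Their matrices are

$$\mathsf Z=\begin{pmatrix}
27&27&9&0&0&0&0&1\\
15&17&10&3&0&0&1&2\\
7&8&8&4&1&0&4&4\\
15&14&10&6&3&1&6&5\\
9&6&1&0&18&6&15&8\\
5&4&2&1&10&4&11&8\\
3&1&0&0&12&2&17&10\\
1&0&0&0&6&0&12&8\end{pmatrix},$$

$$\mathsf V=\begin{pmatrix}
8&0&0&0&0&0&0&0\\
6&2&0&0&0&0&0&0\\
4&2&1&1&0&0&0&0\\
6&0&0&2&0&0&0&0\\
4&0&0&0&4&0&0&0\\
3&1&0&0&3&1&0&0\\
2&0&0&0&4&0&2&0\\
1&0&0&0&3&0&3&1\end{pmatrix},\qquad
\mathsf H=\begin{pmatrix}
1&3&3&0&0&0&0&1\\
0&1&2&0&0&0&0&1\\
0&0&1&0&0&0&0&1\\
0&0&2&1&0&0&1&2\\
0&0&0&0&1&1&2&3\\
0&0&0&0&0&1&0&2\\
0&0&0&0&0&0&1&2\\
0&0&0&0&0&0&0&1\end{pmatrix}.$$

For example, if all old vertices are connected, each new vertex of $\mathsf Z$ takes at most one of its two edges. The nonzero entries of the last row are thus the coefficients of $(1+2y)^3$.

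**Period two.** The classes are $0|1$, $01$, $0_\infty|1$ and $(01)_\infty$. For each $i$, the rows contain the following edges, where $x_i,y_i,z_i$ are interior vertices.

- $M_1$, kagomé: the triangles $(i,x_i,y_i)$ and $(i',y_i,x_{i+1})$.
- $M_2$, its dual: $x_i$ joined to $i,i+1,i'$, and $y_i$ joined to $i+1,i',(i+1)'$.
- $M_3$, the $(4\cdot8^2)$ lattice: the quadrilateral $(i,x_i,z_i,y_i)$ and the edges $(y_i,x_{i+1})$ and $(z_i,i')$.
- $M_4$, its dual: the edges $(i,i')$ and $(i',(i+1)')$, and $x_i$ joined to $i,i+1,i',(i+1)'$.

$$M_1=\begin{pmatrix}1553&608&96&144\\1124&454&186&189\\829&212&736&432\\432&68&658&395\end{pmatrix},\qquad
M_2=\begin{pmatrix}1456&1224&72&351\\832&704&208&396\\640&400&800&876\\256&128&512&560\end{pmatrix},$$

$$M_3=\begin{pmatrix}3299&206&70&25\\2656&183&198&51\\2409&76&860&135\\1583&28&870&155\end{pmatrix},\qquad
M_4=\begin{pmatrix}247&724&18&594\\120&372&38&418\\80&208&167&653\\25&60&90&337\end{pmatrix}.$$

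In the last two cases the row depends on the parity of $i$, and $i'$ is relabelled $i+1$ after each step.

- $M_5$, the $(3^2\cdot4\cdot3\cdot4)$ lattice: the quadrilateral $(i,x_i,i',x_{i+1})$, with diagonal $(i,i')$ for even $i$ and $(x_i,x_{i+1})$ for odd $i$. The classes are $0|1$, $01$, $0_\infty|1$, $0|1_\infty$, $(01)_\infty$.
- $M_6$, its dual: an edge $(x_i,y_i)$ and four further edges. For even $i$, these join $x_i$ to $i,i'$ and $y_i$ to $i+1,(i+1)'$. For odd $i$, they join $x_i$ to $i,i+1$ and $y_i$ to $i',(i+1)'$. The classes are $0|1$, $01$, $12$, $0_\infty|1$, $(01)_\infty$.

$$M_5=\begin{pmatrix}236&194&11&36&99\\132&109&15&38&86\\76&40&40&120&165\\111&68&57&77&153\\34&14&28&63&97\end{pmatrix},\qquad
M_6=\begin{pmatrix}600&215&84&16&45\\448&148&74&78&83\\406&158&50&36&50\\364&112&35&233&163\\196&56&14&196&138\end{pmatrix}.$$

As a check, discarding the transitions that create an infinite tree reduces $M_1$ and $M_2$ to

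$$\begin{pmatrix}1537&608\\1083&454\end{pmatrix},\qquad\begin{pmatrix}1440&1216\\768&672\end{pmatrix}.$$

Their leading eigenvalues, $(1991+19\sqrt{10545})/2$ and $1056+128\sqrt{66}$, are the width-two kagomé cylinder eigenvalues of [1].
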